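# A strictly stronger large deviation bound for the matrix liberation process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda proved a large deviation upper bound for the matrix liberation process with a good rate function $I$, and asked for the matching lower bound. We prove the upper bound with an explicit, microstate-free, good rate function $J\ge I$, and we prove matching lower bounds on a class of controlled processes. The improvement is strict for every initial law for which the process moves at all: there are laws with $I$ arbitrarily small at which $J$ is the exact rate and takes any prescribed positive value. Hence the conjectured large deviation principle fails in every nontrivial case. For some convergent initial data, no large deviation principle holds with any rate function.

## 1. Introduction

### 1.1 Setting

We write $\operatorname{tr}$ for the normalized matrix trace, $\tau$ for the trace of any tracial von Neumann algebra, and $\|\cdot\|_2$ for the associated norms. We write $E_B$ for the trace-preserving conditional expectation onto $B$, and $b^\circ=b-\tau(b)$.

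Let $\Xi(N)=(\xi_{ij}(N))$, with $1\le i\le n+1$ and $1\le j\le r_i$, be self-adjoint $N\times N$ matrices of norm at most $R$ whose joint moments converge to a law $\sigma$. We call $\Xi$ an *approximating sequence* for $\sigma$. Let $H_1,\dots,H_n$ be independent Hermitian Brownian motions. They are normalized so that $H_i(1)$ is GUE, with density proportional to $e^{-N^2\|\cdot\|_2^2/2}$. The matrix liberation process is
$$X_{ij}(t)=U_i(t)\xi_{ij}(N)U_i(t)^*,\qquad dU_i=\mathrm i\,dH_i\,U_i-\tfrac12U_i\,dt,\qquad U_i(0)=1,\quad U_{n+1}\equiv1 .$$

Its empirical law $\rho_N(P)=\operatorname{tr}P(X)$ lies in the space $\mathcal T$ of laws of strongly continuous self-adjoint processes $x=(x_{ij}(t))$ bounded by $R$. We use the metric $d$ of [U1], for which convergence means that each moment converges locally uniformly in its time arguments.

For $\rho\in\mathcal T$, let $\rho_0$ be the law of $x(0)$ and let $M=W^*(x)$. Let $M_s$ be generated by the $x(t)$ with $t\le s$, together with the last family $x_{n+1,j}(\cdot)$.

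Define the local rates
$$K^-(\rho)=-\lim_{\varepsilon\downarrow0}\limsup_{N}\frac{\log\mathbb P(d(\rho_N,\rho)<\varepsilon)}{N^2},\qquad K^+(\rho)=-\lim_{\varepsilon\downarrow0}\liminf_{N}\frac{\log\mathbb P(d(\rho_N,\rho)<\varepsilon)}{N^2}.$$
They are lower semicontinuous, they satisfy $K^-\le K^+$, and they may depend on $\Xi$.

### 1.2 Previous results

Let $\gamma_1,\dots,\gamma_n$ be free unitary Brownian motions, free from each other and from $M$. Put
$$x^s_{ij}(t)=\gamma_i(t-s)x_{ij}(s)\gamma_i(t-s)^*\qquad(t>s,\ i\le n),$$
and $x^s_{ij}(t)=x_{ij}(t)$ otherwise. Let $\rho^s$ be the law of $x^s$. For a monomial $P$ set
$$z_k^P(s)=E_{M_s}\sum_{P=Q_1x_{kj}(t)Q_2,\ t\ge s}\gamma_k(t-s)^*\,\mathrm i\big[x^s_{kj}(t),(Q_2Q_1)(x^s)\big]\,\gamma_k(t-s),\tag{1}$$
and extend linearly. This is the conditional expectation of $-\mathrm i\,\mathfrak D_s^{(k)}P$ in the notation of [U1]. Let $\sigma^{\rm lib}$ be the law of the free liberation process started at $\sigma$. Ueda's rate function is
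$$I(\rho)=I_\sigma(\rho)=\sup_{T\ge0,\ P=P^*}\Big\{\rho^T(P)-\sigma^{\rm lib}(P)-\frac12\sum_k\int_0^T\|z_k^P(s)\|_2^2\,ds\Big\}.\tag{2}$$

**Theorem U** ([U1, Corollary 5.2, Lemma 5.3, Propositions 5.6–5.7, Theorem 5.8]). *The laws of $\rho_N$ are exponentially tight and satisfy the large deviation upper bound at speed $N^2$ with the good rate function $I$. The only zero of $I$ is $\sigma^{\rm lib}$. If $I(\rho)<\infty$, then $\rho_0=\sigma$, the last family is constant, and the law of each family $(x_{ij}(t))_j$ does not depend on $t$.*

To my knowledge this is still the best upper bound. The lower bound with the same rate function is problem (1) in the introduction of [U2]. In [U3], Ueda obtains a weak lower bound for unitary Brownian motion by following Biane, Capitaine and Guionnet [BCG], and applies his results to the liberation process.

In the related setting of free entropy, OpenAI [O] recently found a tuple with $-\infty<\chi<\chi^*$; see also Jekel [Je]. Those examples use a very large number of variables and do not provide a rate function for the liberation process.

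### 1.3 New results

Let $f=(f_1,\dots,f_m)$, $m\ge0$, be self-adjoint polynomials in the whole path $x$. Let $g_1,\dots,g_m$ be a standard semicircular family free from $M$. Let $\rho\langle f\rangle$ be the law of the process obtained by appending the constants
$$g_1+f_1(x),\ \dots,\ g_m+f_m(x)$$
to the last family. In the enlarged process, a noisy observation of the future is available at time $0$. Write $\widehat I(\rho')=I_{\rho'_0}(\rho')$ for Ueda's functional of a law relative to its own initial law. Define
$$\boxed{\,J(\rho)=\sup_{m,\,f}\Big\{\widehat I(\rho\langle f\rangle)-\frac12\sum_{l=1}^m\log\big(1+\rho(f_l^2)\big)\Big\}\,}\tag{3}$$
if $\rho_0=\sigma$, and $J(\rho)=\infty$ otherwise. Like $I$, this function depends only on $\sigma$ and is defined without matrices.

**Theorem 1 (upper bound).** *$J$ is a good rate function, $J\ge I$, and the only zero of $J$ is $\sigma^{\rm lib}$. For every approximating sequence and every closed $F\subset\mathcal T$,*
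$$\limsup_{N\to\infty}N^{-2}\log\mathbb P(\rho_N\in F)\le-\inf_FJ .$$

Theorem 4, stated in Section 3, gives the matching lower bound $J=K^-=K^+$ for a class of controlled processes. It leads to the next two results. Call $\sigma$ *trivial* if every $x_{ij}$ with $i\le n$ is a scalar under $\sigma$.

**Theorem 2 (strict improvement, with exact rates).** *Let $\sigma$ be nontrivial and let $\lambda,\varepsilon>0$. There is $\rho\in\mathcal T$ with $d(\rho,\sigma^{\rm lib})<\varepsilon$ such that, for every approximating sequence,*
$$I(\rho)<\varepsilon,\qquad J(\rho)=K^-(\rho)=K^+(\rho)=\lambda .$$
*Consequently, the large deviation principle with rate function $I$ holds if and only if $\sigma$ is trivial.*

This applies even to a single moving projection. We do not claim that $J$ is exact everywhere. In general, no function depending only on $\sigma$ can be.

**Theorem 3 (no large deviation principle in general).** *Let $n=r_1=r_2=1$, and let $\sigma$ be the law of two free elements uniformly distributed on $[-\pi,\pi]$. There is a law $\rho$ with $K^\pm(\rho)=J(\rho)<\infty$ for one approximating sequence and $K^\pm(\rho)=\infty$ for another. For a third approximating sequence, no large deviation principle at speed $N^2$ holds with any rate function.*

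### 1.4 Sources of ideas and standard facts

Formula (3) is suggested by initial enlargement of filtrations, where an insider's additional drift energy is measured by mutual information [PK, AIS]. The Girsanov argument for lower bounds follows [BCG, U3], and Lemma 8 is an analogue of [U3, Lemma 3.8]. The principle that commutation destroys microstates entropy goes back to Voiculescu and also drives [O, Je]. Our singular elements are a form of the singular subspace of Hayes [Hay]. Quantum expanders are used to distinguish matrix approximations in [FJP].

We use the following standard facts.

* Independent GUE matrices and unitary Brownian motions are asymptotically free, in probability, from any independent norm-bounded family whose moments converge in probability. A GUE matrix has norm at most $3$ with probability tending to $1$. See [AGZ, Chapter 5], [Bi] and [U1, §2].
* A free unitary Brownian motion satisfies $\tau(w(h))=e^{-h/2}$ and $\|w(h)-1\|=O(\sqrt h)$ [Bi].
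* If a unitary $u$ is free from $B$, then by [U1, Lemma 5.4],
$$E_B(ubu^*)=\tau(b)+|\tau(u)|^2b^\circ\qquad(b\in B).\tag{4}$$

## 2. Proof of Theorem 1

**Step 1: $J$ is good.** Taking $m=0$ gives $J\ge I$. Fix $f$, $P$ and $T$. The moments of $\rho\langle f\rangle$ are polynomials in the moments of $\rho$. By freeness [U1, Lemma 5.5], so are the first two terms of (2) for $\widehat I(\rho\langle f\rangle)$, and so is the integrand at each $s$. The integrand is uniformly bounded.

Thus, on the closed set $\{\rho_0=\sigma\}$, $J$ is a supremum of continuous functions. Its level sets are closed subsets of the compact level sets of $I$.

**Step 2: $J\le K^-$.** Assume $K^-(\rho)<\infty$, which forces $\rho_0=\sigma$. Choose an infinite set $\mathbb S\subset\mathbb N$ and $\varepsilon_N\to0$ such that the events $\mathcal E_N=\{d(\rho_N,\rho)<\varepsilon_N\}$ satisfy
$$\liminf_{N\in\mathbb S}N^{-2}\log\mathbb P(\mathcal E_N)\ge-K^-(\rho).$$
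Fix $f$, and put $b_l=1+\rho(f_l^2)$ and $\alpha=\frac12\sum_l\log b_l$. Take independent GUE matrices $G_l$, independent of $X$, and set $Y_l=G_l+f_l(X)$. Choose $R'\ge R$ with $R'\ge3+\|f_l(X)\|$ for all $l$, $N$ and $X$. Let $\rho_{X,Y}$ be the empirical law of the enlarged process, and let $d'$ be the metric for the enlarged family with bound $R'$.

Conditionally on $\mathcal E_N$, each moment of $(X,Y)$ converges in probability to that of $\rho\langle f\rangle$, by asymptotic freeness. The convergence is locally uniform in time, because on $\mathcal E_N$
$$\|X_{ij}(t)-X_{ij}(s)\|_2^2\le\|x_{ij}(t)-x_{ij}(s)\|_2^2+C_T\varepsilon_N\qquad(s,t\le T).$$
Hence there are $\delta_N\to0$ such that the set $F_N$ of pairs $(X,Y)$ satisfying
$$\|Y_l\|\le R',\quad d'(\rho_{X,Y},\rho\langle f\rangle)<\delta_N,\quad \|Y_l-f_l(X)\|_2^2\ge1-\delta_N,\quad \|Y_l\|_2^2\le b_l(1+\delta_N)$$
has probability at least $\frac12\mathbb P(\mathcal E_N)$ for large $N\in\mathbb S$.

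Let $\nu_N$ be the law of $(\sqrt{b_l}\,G_l)_l$. The density of the law of $(X,Y)$ with respect to $\operatorname{Law}(X)\otimes\nu_N$ is
$$\prod_l b_l^{N^2/2}\exp\Big(\frac{N^2}2\Big(\frac{\|Y_l\|_2^2}{b_l}-\|Y_l-f_l(X)\|_2^2\Big)\Big).$$
On $F_N$ this is at most $e^{N^2(\alpha+m\delta_N)}$. By Fubini's theorem there is a *deterministic* tuple $Y(N)$ with
$$\mathbb P\big((X,Y(N))\in F_N\big)\ge\tfrac12e^{-N^2(\alpha+m\delta_N)}\,\mathbb P(\mathcal E_N)>0.\tag{5}$$

In particular, $(\Xi(N),Y(N))$ is bounded by $R'$ and converges along $\mathbb S$ to $\rho\langle f\rangle_0$. We extend it to a full approximating sequence. For large $N\notin\mathbb S$, take the largest $k\in\mathbb S$ with $k\le\sqrt N$, form the direct sum of $\lfloor N/k\rfloor$ copies of the size-$k$ tuple, and pad with zeros.

For $N\in\mathbb S$, the liberation process with these initial data is $(X,Y(N))$. Apply Theorem U to closed balls shrinking to $\rho\langle f\rangle$, and use lower semicontinuity. This gives
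$$\limsup_{N\in\mathbb S}N^{-2}\log\mathbb P\big((X,Y(N))\in F_N\big)\le-\widehat I(\rho\langle f\rangle).$$
With (5), we obtain $K^-(\rho)\ge\widehat I(\rho\langle f\rangle)-\alpha$. Now take the supremum over $f$.

**Step 3: conclusion.** By finite covering, $J\le K^-$ gives the upper bound on compact sets. Exponential tightness extends it to closed sets [DZ, Lemma 1.2.18]. Taking $F=\mathcal T$ gives $\inf J=0$. The infimum is attained because $J$ is good, and only at $\sigma^{\rm lib}$ because $J\ge I$. ∎

## 3. Matching lower bounds

### 3.1 Definitions and statement

A **base** consists of a filtered tracial von Neumann algebra $(\mathcal N,(\mathcal N_t))$, a tuple $x(0)$ in $\mathcal N_0$ with law $\sigma$, and an adapted $n$-dimensional free unitary Brownian motion $w$. We require that, for each $s$, the algebra generated by the increments $w_i(t)w_i(s)^*$, $t\ge s$, is free from $\mathcal N_s$.

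Let $(\mathcal F_t)$ be the matrix filtration. We allow $\mathcal F_0$ to contain extra randomness independent of $H$. A *model* of finitely many self-adjoint elements $c_l\in\mathcal N_{t_l}$ is a sequence of uniformly bounded, self-adjoint, $\mathcal F_{t_l}$-measurable matrices $C_l(N)$ such that the $*$-moments of $(\Xi(N),U,C(N))$ converge in probability to those of $(x(0),w,c)$. The base is **realizable along $\Xi$** if every such family has a model.

A **control** is an element $a$ of the closure, in $L^2([0,\infty);L^2(\mathcal N)^n)$, of the step processes $\sum_k1_{(t_k,t_{k+1}]}a^k$ with self-adjoint $a^k\in\mathcal N_{t_k}^n$. We write $\|a\|_{\mathcal H}$ and $\langle\cdot,\cdot\rangle_{\mathcal H}$ for the norm and inner product of this space.

If $a$ is bounded and piecewise norm-continuous, solve
$$v_i'=\mathrm i\,w_i^*a_iw_i\,v_i,\quad v_i(0)=1,\qquad x_{ij}(t)=w_i(t)v_i(t)\,x_{ij}(0)\,v_i(t)^*w_i(t)^*,\tag{6}$$
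and keep the last family constant. This is the liberation process with drift $a$ added to its driving noise. Differentiating $(v_i^b)^*v_i^a$ gives
$$\|v_i^a(t)-v_i^b(t)\|_2\le\int_0^t\|a_i-b_i\|_2\,ds .$$
So $x$ and its law $\rho_a$ extend continuously to all controls. We regard $M_t\subset M=W^*(x)$ as subalgebras of $\mathcal N$.

An element $y\in M$ is **learnable at time $t$** if, for each $\eta>0$, there is a finite self-adjoint tuple $f$ in $M$ such that
$$\sum_l\|f_l\|_2^2<\eta,\qquad\operatorname{dist}_2\big(y,\,W^*(M_t,(g_l+f_l)_l)\big)<\eta .$$
Here $g$ is a standard semicircular family free from $M$. The set $\mathcal C_t$ of learnable elements contains $M_t$ and increases with $t$.

By concatenating tuples, finitely many learnable elements can be approximated using one $f$. Conditional expectations provide approximants of no larger operator norm. Hence $\mathcal C_t$ is a $\|\cdot\|_2$-closed $*$-subalgebra of $M$, and so it is a von Neumann algebra.

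Let $\mathcal V$ be the closed real span of the processes that equal
$$s\mapsto1_{(t,t']}(s)\,\mathrm i[x_{ij}(s),c],\qquad c=c^*\in\mathcal C_t\cap\mathcal N_t,$$
in one coordinate $i\le n$ and vanish in the others. Let $\Pi$ be the orthogonal projection onto $\mathcal V$.

**Theorem 4.** *For every base and every control $a$,*
$$I(\rho_a)\le\frac12\sum_i\int_0^\infty\|E_{M_s}a_i(s)\|_2^2\,ds.\tag{7}$$
*If the base is realizable along $\Xi$, then*
$$\tfrac12\|\Pi a\|_{\mathcal H}^2\le J(\rho_a)\le K^-(\rho_a)\le K^+(\rho_a)\le\tfrac12\|a\|_{\mathcal H}^2.\tag{8}$$
*In particular, equality holds throughout (8) when $a\in\mathcal V$.*

### 3.2 Four lemmas

**Lemma 5.** *Let $c^{(k)}$ be uniformly bounded tuples that have models, with fixed measurability times $t_l$. If their joint moments with $(x(0),w)$ converge to those of $c$, then $c$ has a model. The same holds with $w$ and $U$ restricted to $[0,1]$.*

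*Proof.* Truncate the models at a common norm bound by functional calculus. Apply a diagonal argument to the countably many moments involving rational times. Other times follow from $\mathbb E\|U_i(t)-U_i(s)\|_2^2\le|t-s|$. ∎

By Kaplansky's density theorem, it therefore suffices to check realizability on generators of the filtration. In particular, the *standard base* $\mathcal N_t=W^*(x(0),w(s):s\le t)$ is realizable along every $\Xi$.

**Lemma 6.** *Suppose that on each of finitely many bounded intervals, $a_i(t)$ is prescribed as a self-adjoint polynomial in $x(t)$ and a bounded tuple $c$, and that $a=0$ elsewhere. Then (6) has a unique solution, and $v$ is unitary. If $C$ is a model of $c$, the solution of the same equation with data $(\Xi(N),U,C)$ converges jointly with these data in $*$-moments, in probability. The empirical law of the resulting process converges in probability for $d$.*

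*Proof.* The equation is polynomial in $v,v^*$, with bounded, piecewise norm-continuous coefficients, and it preserves unitarity. Picard iteration converges in operator norm on intervals whose length depends only on the norm bounds, at a rate depending only on those bounds. Moments of the iterates are integrals of uniformly bounded moments of the data, so they converge in probability. Concatenating intervals proves existence, uniqueness and convergence of moments.

Finally, the matrix solution $V$ is uniformly Lipschitz in time, and $U$ is asymptotically $\|\cdot\|_2$-equicontinuous in probability [U1, Proposition 5.1]. This gives convergence for $d$. ∎

For $i\le n$ and $t<t'$, put $\Delta_{ij}(t,t')=e^{t'}x_{ij}(t')^\circ-e^tx_{ij}(t)^\circ$.

**Lemma 7.** *For every control $a$, every $P=P^*$ and every $c=c^*\in\mathcal N_t$,*
$$\rho_a^T(P)-\sigma^{\rm lib}(P)=\sum_k\int_0^T\tau\big(a_k(s)z_k^P(s)\big)\,ds,\tag{9}$$
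$$\tau\big(c\,\Delta_{ij}(t,t')\big)=\int_t^{t'}e^s\,\tau\big(a_i(s)\,\mathrm i[x_{ij}(s),c]\big)\,ds.\tag{10}$$

*Proof.* In the definition of $x^s$ we may take $\gamma_i(r-s)=w_i(r)w_i(s)^*$. By freeness, $E_{M_s}$ in (1) may then be replaced by $E_{\mathcal N_s}$. Both sides of both identities are now continuous in $a$, so assume that $a$ is a step process.

For $s<r$ we have $x^s_{ij}(r)=w_i(r)v_i(s)x_{ij}(0)v_i(s)^*w_i(r)^*$. Therefore
$$\partial_sx^s_{ij}(r)=\mathrm i\big[\gamma_i(r-s)a_i(s)\gamma_i(r-s)^*,\,x^s_{ij}(r)\big],$$
while the derivative vanishes for $s>r$. The Leibniz rule and traciality give $\partial_s\tau(P(x^s))=\sum_k\tau(a_k(s)z^P_k(s))$. Integration proves (9).

For $t\le s\le t'$, formula (4) gives $e^s\tau(c\,x_{ij}(s)^\circ)=e^{t'}\tau(c\,x^s_{ij}(t')^\circ)$. Differentiate the right side and use (4) again. The derivative is
$$e^s\tau\big(c\,\mathrm i[a_i(s),x_{ij}(s)]\big)=e^s\tau\big(a_i(s)\,\mathrm i[x_{ij}(s),c]\big),$$
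which proves (10). ∎

For a self-adjoint step process $c_{ij}=\sum_k1_{(t_k,t_{k+1}]}c^k_{ij}$, $i\le n$, define
$$(\nabla c)_i(s)=e^s\sum_j\mathrm i[x_{ij}(s),c_{ij}(s)],\qquad \Lambda(c)=\sum_{i,j,k}\tau\big(c^k_{ij}\Delta_{ij}(t_k,t_{k+1})\big)-\tfrac12\|\nabla c\|_{\mathcal H}^2 .$$
For a fixed partition, $\Lambda$ is $\|\cdot\|_2$-Lipschitz on $\|\cdot\|_2$-bounded sets, with constants independent of the ambient algebra.

**Lemma 8.** *Let $\rho$ be a law whose last family and whose means $\rho(x_{ij}(t))$ are constant in time. If $c^k_{ij}\in M_{t_k}$, then $\widehat I(\rho)\ge\Lambda(c)$.*

*Proof.* By continuity we may assume that $c^k_{ij}$ is a polynomial in letters with times at most $t_k$. Consider one term $P=\frac12(c\Delta+\Delta c)$, where $\Delta=\Delta_{ij}(t,t')$ and $c$ involves times at most $t$. We claim that for $s\ne t,t'$,
$$z^P_k(s)=\delta_{ki}\,1_{(t,t')}(s)\,e^s\,\mathrm i[x_{ij}(s),c].\tag{11}$$

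For $s>t'$ the sum (1) is empty. For $t<s<t'$ only the letter $x_{ij}(t')$ contributes, and (4) gives (11).

Let $s<t$ and $B=W^*(M,\gamma(r):r\le t-s)$. Write $\gamma_i(t'-s)=u\,\gamma_i(t-s)$, where $u$ is free from $B$ and $|\tau(u)|^2=e^{t-t'}$. By (4), $E_B\Delta(x^s)=0$. The terms of (1) that come from letters of $c$ are sums of elements of $B\,\Delta(x^s)\,B$, so they have zero conditional expectation. The two letters of $\Delta$ together contribute
$$\mathrm i\Big[x_{ij}(s),\ \gamma_i(t-s)^*\big(e^{t'}u^*c(x^s)u-e^tc(x^s)\big)\gamma_i(t-s)\Big].$$
By (4), $E_B$ maps the expression in parentheses to a scalar, so this contribution also vanishes. This proves (11).

The identity $E_B\Delta(x^0)=0$ also gives $(\rho_0)^{\rm lib}(P)=0$. Moreover, $\rho^T(P)=\rho(P)$ for $T\ge t'$. Inserting the sum of these polynomials into (2) gives $\Lambda(c)$. ∎

### 3.3 Proof of Theorem 4

Insert (9) into (2), use $z^P_k(s)\in M_s$, and complete the square. This gives (7).

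**The lower bound on $J$.** Let $c$ be a step process with $c^k_{ij}\in\mathcal C_{t_k}\cap\mathcal N_{t_k}$, and let $\eta>0$. Choose one tuple $f$ with $\sum\|f_l\|_2^2<\eta$ such that each $c^k_{ij}$ is within $\eta$ of a self-adjoint polynomial $\tilde c^k_{ij}$ in $g+f$ and the $x(r)$, $r\le t_k$. By Kaplansky's theorem we may take the $f_l$ to be polynomials in $x$.

Lemma 8, applied to $\rho_a\langle f\rangle$, gives $J(\rho_a)\ge\Lambda(\tilde c)-\eta/2$. Letting $\eta\to0$ and using (10), we get
$$J(\rho_a)\ge\Lambda(c)=\langle a,\nabla c\rangle_{\mathcal H}-\tfrac12\|\nabla c\|_{\mathcal H}^2 .$$
The processes $\nabla c$ form a dense subspace of $\mathcal V$, as one sees by approximating $e^{\pm s}$ by step functions. Hence $J(\rho_a)\ge\frac12\|\Pi a\|_{\mathcal H}^2$. The inequality $J\le K^-$ was proved in Section 2.

**The upper bound on $K^+$.** Since $K^+$ is lower semicontinuous and $a\mapsto\rho_a$ is continuous, we may assume that $a$ is a step process. A model of its values gives a bounded adapted matrix step process $A$. Let $V$ solve the matrix version of (6). Then $\tilde U_i=U_iV_i$ satisfies
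$$d\tilde U_i=\mathrm i(dH_i+A_i\,dt)\tilde U_i-\tfrac12\tilde U_i\,dt .$$
By Lemma 6, the associated empirical law $\tilde\rho_N$ tends to $\rho_a$ in probability. For any open ball $O$ around $\rho_a$, Girsanov's theorem gives
$$\mathbb P(\rho_N\in O)=\mathbb E\Big[1_{\{\tilde\rho_N\in O\}}\exp\Big(-N^2\sum_i\int\operatorname{tr}(A_i\,dH_i)-\frac{N^2}2\sum_i\int\|A_i\|_2^2\,dt\Big)\Big].$$
The stochastic integrals have variance $O(N^{-2})$, and $\sum_i\int\|A_i\|_2^2\,dt\to\|a\|_{\mathcal H}^2$ in probability. So the right side is at least $\exp(-N^2(\frac12\|a\|_{\mathcal H}^2+o(1)))$. ∎

## 4. Singular elements

For $T=\sum_lb_l\otimes b_l'$ in the algebraic tensor product $B\otimes B$, put $T\#y=\sum_lb_lyb'_l$. Let $\|T\|_2$ be the norm given by $\tau\otimes\tau$. Call $y$ **singular over $B$** if there are $T_k\in B\otimes B$ with
$$\|T_k\|_2\to0,\qquad\|T_k\#y-y\|_2\to0 .$$
An element that commutes with a diffuse subalgebra of $B$ is singular over $B$. Indeed, take $T_k=\sum_{l=1}^kp_l\otimes p_l$ for a partition of unity in that subalgebra with $\tau(p_l)=1/k$.

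**Lemma 9.** *If $y=y^*\in M$ is singular over $\mathcal C_t$, then $y\in\mathcal C_t$.*

*Proof.* Given $\eta>0$, choose $b>0$ with $\|y/b\|_2^2<\eta$. Then choose $T\in\mathcal C_t\otimes\mathcal C_t$ with $\|T\#y-y\|_2+b\|T\|_2<\eta$. A standard semicircular element $g_0$ free from $M$ satisfies $\|T\#g_0\|_2=\|T\|_2$. Hence
$$\|b\,T\#(g_0+y/b)-y\|_2<\eta .$$
The finitely many coefficients of $T$ are learnable. Replace them by sufficiently close bounded approximants, using a further tuple $f$ with $\sum\|f_l\|_2^2<\eta$. The tuple $(y/b,f)$ then satisfies the definition of learnability with $2\eta$ in place of $\eta$. ∎

From now on $\sigma$ is nontrivial. After relabelling, $x_{11}$ is nonscalar. Write
$$\mathsf x(t)=x_{11}(t),\qquad\beta=\|\mathsf x(0)^\circ\|_2^2>0 .$$
The next lemma says that a singular element used in the drift can be recovered from the path.

**Lemma 10.** *Let $a$ be a bounded control with $a_1(r)=\kappa\,\mathrm i[\mathsf x(r),y]$ on $(s,s']$, where $\kappa\neq0$ and $y=y^*$. Suppose that $\mathcal N$ is generated by $\mathcal N_s$ and the increments of $w$ after $s$. If $y$ is singular over $M\cap\mathcal N_s$, then $y\in M$.*

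*Proof.* Put $\zeta=y-E_My$. Since $E_M$ is $M$-bimodular, $\zeta$ is singular over $M\cap\mathcal N_s$, with the same $T_k$. Write $\mathcal N=\mathcal N_s*\mathcal L$, where $\mathcal L$ is generated by the increments.

We first show that $\zeta\in\mathcal N_s$. The space $L^2(\mathcal N)\ominus L^2(\mathcal N_s)$ is spanned by elements $\mu=b\,\omega\,b'$, where $b,b'\in\mathcal N_s$ and $\omega$ is a reduced word beginning and ending with a centred element of $\mathcal L$. Freeness gives
$$\|T\#\mu\|_2\le\|b\|\|b'\|\|\omega\|_2\|T\|_2\qquad(T\in\mathcal N_s\otimes\mathcal N_s).$$
Hence $\langle\zeta,\mu\rangle=\lim\langle T_k\#\zeta,\mu\rangle=\lim\langle\zeta,T_k^*\#\mu\rangle=0$, as required.

We can therefore apply (10) with $c=\zeta$. Both $\zeta$ and $[\mathsf x(r),\zeta]$ are orthogonal to $M$, so
$$0=\tau\big(\zeta\Delta_{11}(s,s')\big)=\kappa\int_s^{s'}e^r\,\|[\mathsf x(r),\zeta]\|_2^2\,dr .$$
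Thus $\zeta$ commutes with $\mathsf x(r)$ for all $r\in[s,s']$.

Let $b=\mathsf x(s)^\circ$ and $u=w_1(s+h)w_1(s)^*$. By (6), $\mathsf x(s+h)^\circ=ubu^*+O(h)$ in norm. Therefore $\|[\zeta,ubu^*]\|_2^2=O(h^2)$.

Now expand $u=e^{-h/2}+u^\circ$. The orthogonal projection of $[\zeta,ubu^*]$ onto the span of reduced words of type $\mathcal N_s^\circ\mathcal L^\circ\mathcal N_s^\circ$ is
$$e^{-h/2}\big(\zeta u^\circ b-b(u^\circ)^*\zeta\big).$$
The two terms are orthogonal because $\zeta\perp b$. So the squared norm of this projection is $2e^{-h}(1-e^{-h})\beta\|\zeta\|_2^2$. This is $O(h^2)$ only if $\zeta=0$. ∎

## 5. Proof of Theorem 2

We use a drift built from semicircular elements $y_l$ that are free from the past. The filtration $M_s$ sees little of each $y_l$ while it is in use, so $I$ is small. Afterwards, a very weak drift reveals an element $z$ that commutes with every $y_l$ and with a diffuse subalgebra of the past. This makes the $y_l$ learnable, so $J$ equals the full energy.

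### 5.1 Two constructions

**Lemma 11.** *For the uncontrolled free liberation process, $M_1$ is diffuse.*

*Proof.* Work in the standard base. We have $E_{\mathcal N_h}\to E_{\mathcal N_0}$ strongly on $L^2$ as $h\downarrow0$. Indeed, for $h\le\delta$ the two maps agree on the algebra generated by $x(0)$ and the increments after $\delta$, and the union of these algebras is dense.

The elements $b_h=h^{-1/2}(\mathsf x(h)-\mathsf x(0))\in M_h$ are uniformly bounded. By (4),
$$E_{\mathcal N_0}b_h\to0,\qquad E_{\mathcal N_0}(b_h^2)=\frac{1-e^{-h}}h\big((\mathsf x(0)^\circ)^2+\beta\big).$$
Consequently $b_h\to0$ and $b_h^2\to(\mathsf x(0)^\circ)^2+\beta$ weakly.

If $M_1$ were not diffuse, it would have a nonzero finite-dimensional central summand $pM_1$. Then $pb_h\to0$ in norm, which contradicts $\lim\tau(pb_h^2)\ge\beta\tau(p)$. ∎

**Lemma 12.** *Let $A$ be a tracial von Neumann algebra with separable predual, let $D\subset A$ be diffuse abelian, and let $L\ge1$. There is a tracial extension $W^*(A,y)$, with $y=(y_1,\dots,y_L)$ a standard semicircular family, such that:*

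1. *each $y_l$ commutes with $D$;*
2. *$E_A=\tau$ on $W^*(y)$;*
3. *$y$ is free from every subalgebra $B\subset A$ on which $E_D=\tau$;*
4. *the joint moments of $(A,y)$ are limits of those of $(A,y^{(k)})$, where $y_l^{(k)}$ has norm $2$ and is a polynomial in elements of $A$ and semicircular elements free from $A$.*

*Proof.* This is the $A$-valued semicircular family with covariance $E_D$ [Sp, Sh]. Choose refining partitions of unity $(p_{k,q})_{q\le2^k}$, with projections of trace $2^{-k}$, that generate $D$. Let $E_k$ be the conditional expectation onto the span of the $k$-th partition. With a standard semicircular family $(g_{l,q})$ free from $A$, put
$$y_l^{(k)}=2^{k/2}\sum_qp_{k,q}\,g_{l,q}\,p_{k,q}.$$
Then $E_A(y_l^{(k)}b\,y_{l'}^{(k)})=\delta_{ll'}E_k(b)$ for $b\in A$.

By the free Wick formula, each $A$-valued moment of $y^{(k)}$ is a sum, over noncrossing pairings that match equal indices, of nested applications of $E_k$. Since $E_k(1)=1$, the family $y^{(k)}$ is standard semicircular and satisfies (2) of the lemma.

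The maps $E_k$ are contractions and converge pointwise to $E_D$ in $\|\cdot\|_2$. So the moments converge to the same expressions with $E_D$ in place of $E_k$. The GNS construction gives the extension, with properties 2 and 4. Property 1 holds because $y^{(k)}$ commutes with the first $k$ partitions. For coefficients in $B$, the limiting formula is the scalar Wick formula, which gives property 3. ∎

### 5.2 The base and the control

Let $A=W^*(x(0),w(t):t\le1)$. By Lemma 11, choose a diffuse abelian subalgebra $D\subset M_1\subset A$.

Apply Lemma 12 to adjoin one semicircular element $z$ commuting with $D$. Property 2 says that $\tau(b\varphi(z))=\tau(b)\tau(\varphi(z))$ for $b\in A$. Equivalently, $E_{W^*(z)}=\tau$ on $A$.

Apply the lemma again to $W^*(z)\subset W^*(A,z)$. This gives a standard semicircular family $y_1,\dots,y_L$ that commutes with $z$ and, by property 3, is free from $A$.

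Adjoin the increments of $w$ after time $1$ freely. Put $\mathcal N_t=W^*(x(0),w(s):s\le t)$ for $t<1$, and include $z$ and $y$ as generators for $t\ge1$. This is a base, and $y$ is free from $W^*(x(0),w)$.

The base is realizable along every $\Xi$. Indeed, finite families in $A$ have $\mathcal F_1$-measurable models. Using new independent GUE matrices, property 4 and Lemma 5 give a model of $z$ jointly with the data up to time $1$. Repeating this gives a model of $(z,y)$. The increments of $U$ after time $1$ are independent of these matrices, hence asymptotically free from them. So the generators of the filtration have a model.

Put $s_l=1+(l-1)/L$. For $\kappa\ge0$, use Lemma 6 to define a control by $a_i=0$ for $i\ne1$ and
$$a_1(s)=\begin{cases}\kappa\,\mathrm i[\mathsf x(s),y_l],&s\in(s_l,s_{l+1}],\ 1\le l\le L,\\ \kappa L^{-1}\,\mathrm i[\mathsf x(s),z],&s\in(2,3],\\0,&\text{otherwise.}\end{cases}$$
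Let $\rho=\rho_a$ and $e_L(\kappa)=\frac12\|a\|_{\mathcal H}^2$. Neither depends on $\Xi$. The algebra $M_1$ is that of the uncontrolled process.

### 5.3 The exact rate

Let $\kappa>0$. The element $z$ commutes with $D\subset M_1$. Lemma 10 on $(2,3]$ gives $z\in M$, and Lemma 9 then gives $z\in\mathcal C_1$.

Each $y_l$ commutes with the diffuse algebra $W^*(z)\subset\mathcal C_1\cap\mathcal N_1$. Lemma 10 on $(s_l,s_{l+1}]$ gives $y_l\in M$, and Lemma 9 then gives $y_l\in\mathcal C_1$.

Therefore $a\in\mathcal V$, and Theorem 4 yields
$$J(\rho)=K^-(\rho)=K^+(\rho)=e_L(\kappa).\tag{12}$$

The element $\mathsf x(s_l)$ lies in $W^*(x(0),w,y_1,\dots,y_{l-1})$, so it is free from $y_l$. Thus $\|[\mathsf x(s_l),y_l]\|_2^2=2\beta$. For fixed $\kappa$ we also have $\|\mathsf x(s)-\mathsf x(s_l)\|=O(L^{-1/2})$ on $(s_l,s_{l+1}]$, uniformly in $l$. The interval $(2,3]$ contributes $O(L^{-2})$ to the energy. Hence
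$$\lim_{L\to\infty}e_L(\kappa)=\kappa^2\beta.\tag{13}$$

### 5.4 Ueda's rate is small

We claim that
$$\|E_{M_s}y_l\|_2^2\le\theta:=4R^2\kappa^2/L\qquad(s\le2).\tag{14}$$

The joint law of $y$ and $x|_{[0,2]}$ is determined by that of $(x(0),w,y)$ and does not involve $z$. To prove (14), we may therefore model $y$ by independent GUE matrices $Y_l$, independent of $H$.

Let $\hat X$ be the controlled matrix process on $[0,2]$, with $A_1(r)=\kappa\,\mathrm i[\hat X_{11}(r),Y_l]$ on $(s_l,s_{l+1}]$ and $A=0$ otherwise. Put $\hat H=H+\int A$. Then $\hat X$ solves the original liberation equation driven by $\hat H$. It is therefore an adapted functional of $\hat H$ alone.

Given $Y$, the drift is bounded. By Girsanov's theorem, the conditional law of $\hat H|_{[0,s]}$ has density
$$\exp\Big(N^2\int_0^s\operatorname{tr}(A_1\,d\hat H_1)-\frac{N^2}2\int_0^s\|A_1\|_2^2\,dr\Big)$$
with respect to Wiener measure. For a fixed path $\hat H$, the first integral is linear in $Y$. The second is a sum over $l$ of nonnegative quadratic forms in $Y_l$, each at most $\theta\|Y_l\|_2^2$.

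By Bayes' formula, the law of $Y_l$ given $\hat H|_{[0,s]}$ is Gaussian, with inverse covariance at most $N^2(1+\theta)$, on a real Hilbert space of dimension $N^2$. Hence, for each polynomial $q$ in letters with times at most $s$,
$$\mathbb E\|Y_l-q(\hat X)\|_2^2\ge(1+\theta)^{-1}.$$

Let $N\to\infty$. Lemma 6 applies on the event $\max_l\|Y_l\|\le3$, whose probability tends to $1$. The integrands are uniformly integrable, since $q(\hat X)$ is bounded and $\mathbb E\|Y_l\|_2^4$ is bounded. We obtain $\|y_l-q(x)\|_2^2\ge(1+\theta)^{-1}$. Taking the infimum over $q$ gives $1-\|E_{M_s}y_l\|_2^2\ge(1+\theta)^{-1}$, which implies (14).

Since $E_{M_s}[\mathsf x(s),y_l]=[\mathsf x(s),E_{M_s}y_l]$, inequalities (7) and (14) give
$$I(\rho)\le\frac{8R^4\kappa^4}{L}+\frac{2R^2\kappa^2}{L^2}.\tag{15}$$

### 5.5 Conclusion

Choose $\kappa_0>0$ with $\kappa_0^2\beta=2\lambda$. By (13), $e_L(\kappa_0)>\lambda$ for large $L$. The function $e_L$ is continuous, by continuous dependence in (6), and $e_L(0)=0$. So $e_L(\kappa)=\lambda$ for some $\kappa\in(0,\kappa_0)$.

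For this choice, (12) gives the exact rate $\lambda$, while (15) tends to $0$ as $L\to\infty$. Since $I$ is good and has the unique zero $\sigma^{\rm lib}$, these laws converge to $\sigma^{\rm lib}$. This proves the first assertion.

A lower bound with rate function $I$ would imply $K^+\le I$, so it fails for nontrivial $\sigma$. If $\sigma$ is trivial, Theorem U shows that $I$ is finite only at $\sigma^{\rm lib}$. The lower bound then follows from $\rho_N\to\sigma^{\rm lib}$ in probability. ∎

## 6. Proof of Theorem 3

Let $V_1,V_2$ be independent Haar unitaries and let $\Phi(B)=\frac14\sum_{i}(V_iBV_i^*+V_i^*BV_i)$. Hastings [Has] proved that the norm of $\Phi$ on traceless matrices tends to $\sqrt3/2$ in probability. We can therefore choose deterministic unitaries $V_i(N)$ that converge to free Haar unitaries and for which this norm is eventually at most $9/10$.

Put $\xi_i(N)=\arg V_i(N)$. This defines an approximating sequence $\Xi$ for $\sigma$, since $\arg$ is bounded and continuous off one point. For large $N$ and every matrix $B$,
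$$\sum_i\|[B,\xi_i(N)]\|_2^2\ge\sum_i\|[B,V_i(N)]\|_2^2=4\langle B-\Phi(B),B\rangle\ge\tfrac25\|B-\operatorname{tr}B\|_2^2.\tag{16}$$

A second approximating sequence is $\Xi'(N)=\Xi(\lfloor N/2\rfloor)\oplus\Xi(\lceil N/2\rceil)$. Let $\mathcal N_0=W^*(\sigma)\otimes\mathbb C^2$ and $y=1\otimes(1,-1)$, and adjoin $w$ freely. This base is realizable along $\Xi'$, with $y$ modelled by $1\oplus(-1)$.

Take $a_1(s)=1_{(0,1]}(s)\,\mathrm i[\mathsf x(s),y]$ and $\rho=\rho_a$. The element $y$ commutes with the diffuse algebra $W^*(\mathsf x(0))$. Lemmas 10 and 9 give $y\in\mathcal C_0\subset M$. By Theorem 4, $K^\pm(\rho)=J(\rho)<\infty$ along $\Xi'$.

On the other hand, $y\in M$ is a centred unitary that commutes with $x(0)$. A polynomial $q(x)$ sufficiently close to $y$ therefore satisfies
$$\sum_i\|[q(x),x_{i1}(0)]\|_2^2<\tfrac25\|q(x)^\circ\|_2^2 .$$
This inequality defines an open neighbourhood $O$ of $\rho$. By (16), along $\Xi$ we have $\mathbb P(\rho_N\in O)=0$ for large $N$. So $K^\pm(\rho)=\infty$ along $\Xi$.

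Finally, use $\Xi$ for odd $N$ and $\Xi'$ for even $N$. Suppose a large deviation principle held with some rate function $K$. The lower bound for $O$, along odd $N$, forces $K=\infty$ on $O$. The upper bound for a small closed ball around $\rho$ inside $O$ then contradicts the finite rate along even $N$. ∎
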